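\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,array}
\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thma*}{Theorem A*}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{cor}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\Frat}{Frat}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Five Conjugates Generate an Exceptional Group of Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_0$ be a finite simple exceptional group of Lie type and let $x$ be a non-trivial automorphism of $G_0$. Then $\langle G_0,x\rangle$ is generated by five conjugates of $x$. This was conjectured by Guralnick and Saxl in 2003. For each of the groups $F_4(q)$, $E_6(q)$, ${^2}E_6(q)$, $E_7(q)$ and $E_8(q)$, the number five is best possible.
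\end{abstract}
\maketitle

\section{Introduction}

Let $G_0$ be a finite non-abelian simple group and let $1\ne x\in\Aut(G_0)$. Write $\alpha(x)$ for the least number of conjugates of $x$ that generate $G=\langle G_0,x\rangle$. Bounds on $\alpha(x)$ are used to prove theorems of Baer--Suzuki type and to estimate eigenspaces and fixed point ratios. For the exceptional groups the standard bound is \cite[Theorem 5.1]{GS}:

\begin{thm}\label{GSthm}{\rm(Guralnick--Saxl)}
Let $G_0$ be an exceptional group of Lie type of untwisted rank $l$, and let $x$ have prime order. Then $\alpha(x)\le l+3$, unless $G_0=F_4(q)$ and $x$ is an involution, in which case $\alpha(x)\le 8$.
\end{thm}

One would like a bound that does not grow with $l$. Such a bound cannot be smaller than five. Indeed, the simply connected groups of types $F_4$, $E_6$, $E_7$ and $E_8$ have irreducible modules $W$ of dimensions $26$ (or $25$ in characteristic $3$), $27$, $56$ and $248$. A long root element $x$ has $\dim[W,x]\le 6$, $6$, $12$ and $58$ respectively, so four such elements never act irreducibly.

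Guralnick and Saxl conjectured that five conjugates always suffice \cite[end of Section 5]{GS}. The conjecture is repeated in \cite{BGG} and is Problem 21.110(a) of the Kourovka Notebook \cite{Kou}. We prove it.

\begin{thma}
Let $G_0$ be a finite simple exceptional group of Lie type. Then $\alpha(x)\le5$ for every non-trivial $x\in\Aut(G_0)$.
\end{thma}

Together with the example above, this answers part (b) of the same problem for five of the ten families.

\begin{cor}
If $G_0$ is $F_4(q)$, $E_6(q)$, ${^2}E_6(q)$, $E_7(q)$ or $E_8(q)$, then the largest value of $\alpha(x)$ is exactly $5$.
\end{cor}

We do not determine the exact maximum for the other families. Theorem~\ref{GSthm} already gives the conjecture when $l=2$, and Revin and Zavarnitsine \cite{RZ} proved that $\alpha(x)\le4$ for ${^2}F_4(q)'$. Burness, Gerhardt and Guralnick \cite{BGG} proved the analogue of Theorem A for topological generation of algebraic groups, over fields that are not algebraic over a finite field. Generation of the corresponding Lie algebras by five extremal elements goes back to \cite{CSUW}.

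Our method comes from Guest's proof of a solvable Baer--Suzuki theorem \cite{Gue}, which in turn builds on \cite{GS}. Guest moves $x$ into a parabolic subgroup so that it acts non-trivially on a small Levi factor, and counts overgroups when this is impossible. For his purpose it is enough to reach the Levi factor. Here we must climb back up, and the main point is that the cost of doing so does not depend on the rank. Four conjugates that generate a suitable factor, usually of rank at most $3$, can be adjusted so that they also generate the whole unipotent radical. The resulting group has few overgroups, and a fifth conjugate avoids all of them. Long root elements need a different argument, in which four conjugates generate ${^3}D_4(q)$. No new machine computation is required.

\section{Reduction}

Replacing $x$ by a non-trivial power cannot decrease $\alpha(x)$, and conjugating $x$ in $\Aut(G_0)$ does not change it. In view of Theorem~\ref{GSthm} and \cite{RZ}, Theorem A is therefore a consequence of the next statement.

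\begin{thma*}
Let $G_0$ be one of ${^3}D_4(q)$, $F_4(q)$, ${^2}E_6(q)$ or $E_l(q)$ with $l\in\{6,7,8\}$, and let $x\in\Aut(G_0)$ have prime order $r$. Then $\alpha(x)\le5$.
\end{thma*}

From now on $G_0$, $x$ and $r$ are as in Theorem A*, $p$ is the characteristic, and $\Fb$ is an algebraic closure of $\F_p$. Let $\Phi$ be the relative root system, so that $\Phi$ has type $G_2$ for ${^3}D_4(q)$ and type $F_4$ for ${^2}E_6(q)$. The simple roots $\Pi$ are numbered as in Bourbaki. We write $X_\beta$ for the root subgroups, $UT$ for the standard Borel subgroup, and $P_J=Q_JL_J$ for the standard parabolic subgroup whose Levi complement has simple roots $J\subseteq\Pi$. When discussing inner-diagonal elements, we take $T$, $L_J$ and $P_J$ in $\Inndiag(G_0)$.

Two lemmas will transfer the problem to a Levi complement. Subgroups containing a unipotent radical were studied in general by Timmesfeld \cite{Tim}; the case we need has a short proof.

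\begin{lem}\label{radical}
Suppose that $H\le\Aut(G_0)$ contains $Q_J$, where $J\ne\Pi$. Then either $G_0\le H$, or $H$ normalizes a proper parabolic subgroup of $G_0$ containing $Q_J$. Every parabolic subgroup containing $Q_J$ shares a Borel subgroup with $P_J$.
\end{lem}

\begin{proof}
If $Q_J\le U^g$ with $g\in UTn_wU$, then $w$ sends all the roots of $Q_J$ to positive roots. Hence $g\in P_J$, which gives the last assertion.

For the first, put $H_0=H\cap G_0$. We may assume that $Q_J$ is maximal among the unipotent radicals of parabolic subgroups that lie in $H_0$. Let $J'$ be the set of $\gamma\in\Pi\setminus J$ such that $X_{-\gamma}\le H_0^g$ for some $g\in P_J$.

No $\gamma\in J'$ is adjacent to a root $\delta\in J$. Otherwise $H_0^g$ contains a representative $n_\gamma$ of the reflection $s_\gamma$, and $s_\gamma$ sends each positive root of $L_J$ involving $\delta$ to a root of $Q_J$. Then $H_0^g$ contains $Q_{J\setminus\{\delta\}}$, contrary to maximality. It follows that for $\gamma\in J'$ the group $Q_J\langle X_{\pm\gamma}\rangle$ is normalized by $P_J$, and so lies in $H_0$.

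We claim that $H_0\le P_{J\cup J'}$. Write $h\in H_0$ as $g_1n_wg_2$, where $g_i\in P_J$ and $w$ has minimal length. If $w\ne1$, choose $\gamma\in\Pi$ with $w\gamma<0$. By minimality, $\gamma\notin J$ and $-w\gamma$ is a root of $Q_J$. Thus $X_{-\gamma}\le Q_J^{n_w}\le H_0^{g_2^{-1}}$, and $\gamma\in J'$. Now $hn_\gamma^{g_2}\in H_0\cap P_Jn_{ws_\gamma}P_J$, and the claim follows by induction on the length.

If $J\cup J'=\Pi$, then $J=\emptyset$ because the diagram is connected, and $H_0=G_0$. Otherwise $1\ne Q_{J\cup J'}\le O_p(H_0)$, and the Borel--Tits theorem \cite[Section 3.1]{GLS} gives an $H$-invariant proper parabolic subgroup containing $H_0$.
\end{proof}

The second lemma is a count of complements in the manner of Gasch\"utz \cite{Gas}, with the conjugacy classes of the generators prescribed.

\begin{lem}\label{cocycle}
Let $X=Q\langle x_1,\dots,x_4\rangle$ be a finite group with $Q$ a normal $p$-subgroup, and put $V=Q/\Frat(Q)$. For a composition factor $W$ of $V\otimes_{\F_p}\Fb$, let $m(W)$ be its multiplicity, and let $Z(W)$ be the space of $1$-cocycles $\delta:X/Q\to W$ with $\delta(x_i)\in[W,x_i]$ for all $i$. Suppose that
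\[ m(W)+\dim Z(W)\le\sum_{i}\dim[W,x_i]\quad\text{for every }W. \]
Then $X=\langle x_1^{u_1},\dots,x_4^{u_4}\rangle$ for some $u_i\in Q$.
\end{lem}

\begin{proof}
We may assume that $Q=V\ne1$. Let $A\le Q$ be a minimal normal subgroup of $X$, let $E=\mathrm{End}_X(A)$, and let $W$ be a constituent of $A\otimes\Fb$. By induction we may assume that $X=A\langle x_1,\dots,x_4\rangle$.

There are $|E|^{\sum\dim[W,x_i]}$ tuples $(x_i^{a_i})$ with $a_i\in A$. If none generates $X$, then each generates a complement to $A$. Comparing these complements with $\langle x_1,\dots,x_4\rangle$, we obtain that many cocycles $X/A\to A$ whose value at each $x_i$ lies in $[A,x_i]$. Such a cocycle restricts to an element of $\Hom_X(Q/A,A)$, a group of order at most $|E|^{m(W)-1}$. Those with trivial restriction number $|E|^{\dim Z(W)}$. This contradicts the hypothesis.
\end{proof}

\section{Preliminaries}

We first record the results that will be quoted, and then combine them with Lemmas \ref{radical} and \ref{cocycle} into a single criterion.

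\begin{lem}\label{small}
Let $y$ be an automorphism of prime order of the simple group $S$.\\
{\rm(a)} If $S=PSL_2(q^3)$ then $\alpha(y)\le4$, and $\alpha(y)\le3$ unless $y$ is a field involution.\\
{\rm(b)} If $S=PSL_3(q)$ then $\alpha(y)\le4$, and $\alpha(y)\le3$ if $y$ is inner-diagonal.\\
{\rm(c)} We have $\alpha(y)\le4$ if $S=PSL_4(q)$ and $y$ is inner-diagonal or a field automorphism; if $S=PSU_4(q)$ and $y$ is inner-diagonal but not a transvection; and if $S=PSp_4(q)$ with $q$ and $|y|$ odd.
\end{lem}

\begin{proof}
See \cite[Sections 3 and 4]{GS}. The bounds are tabulated in \cite{YWRV}.
\end{proof}

\begin{lem}\label{fpr}
Put $e=q^8(q^4-1)$ for $E_8(q)$, $e=q^6-q^3+1$ for $E_7(q)$, and $e=q^4-q^2+1$ for the other groups in Theorem A*. Then $x^G$ is not covered by fewer than $e$ subgroups of $G$ that do not contain $G_0$.
\end{lem}

\begin{proof}
By \cite[Theorem 1]{LLS}, each such subgroup contains at most $|x^G|/e$ elements of $x^G$.
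\end{proof}

\begin{lem}\label{cohom}
All modules below are over $\Fb$.\\
{\rm(a)} If $S$ is quasisimple and $W$ is non-trivial and irreducible, then $\dim H^1(S,W)\le\frac12\dim W$.\\
{\rm(b)} The group $SL_4(q)$ has $H^1=0$ on its natural module. For $q$ even, $SL_4(q)$ and $SU_4(q)$ have $\dim H^1\le1$ on the exterior square of the natural module.\\
{\rm(c)} If $W_i$ is a non-trivial irreducible $S_i$-module, then $H^1(S_1\times S_2,W_1\otimes W_2)=0$.\\
{\rm(d)} Let $S=SL_3(q^2)$, let $y$ be a field involution, and let $W$ be an $S\langle y\rangle$-module that restricts to the tensor product of the natural $S$-module with its twist by $y$. Then $\dim H^1(S\langle y\rangle,W)\le1$.
\end{lem}

\begin{proof}
Part (a) is from \cite{GH}, part (b) is from \cite{JP}, and part (c) follows from the K\"unneth formula. In (d), the cohomology embeds in the $y$-fixed points of $H^1(S,W)$.

Let $q>2$. We argue as in \cite{CPS}. Restrict to a Borel subgroup and filter $W$ by weights. If $H^1(S,W)\ne0$, then some weight $\varepsilon_i+q\varepsilon_j$ agrees on the diagonal torus with $p^a\beta$ for a simple root $\beta$. The kernel of $\beta$ consists, up to order, of the matrices $\mathrm{diag}(t,t,t^{-2})$. So $q^2-1$ divides one of $q+1$, $2q-1$, $q-2$, $2(q+1)$. This forces $q=3$ and $i=j$. But then the weight has order $2$, while $p^a\beta$ has order $8$.

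Let $q=2$, and let $Y$ be the even weight summand of the permutation module over $\F_2$ on the $21$ points of the projective plane. The Hermitian forms give a $9$-dimensional self-orthogonal submodule $W_0\le Y$, spanned by the complements of lines. Up to a graph automorphism, $W=W_0\otimes\Fb$. The point stabilizer $2^4{:}A_5$ in $PSL_3(4)$ is perfect, so $H^1(S,Y)=0$. Hence $H^1(S,W_0)\cong(Y/W_0)^S$, which lies in the $2$-dimensional space $W_0^\perp/W_0$. The hyperovals lie in $W_0^\perp$ and form three $S$-orbits, two of which are interchanged by $y$. Hyperovals in different orbits meet in an odd number of points, so they have different images in $W_0^\perp/W_0$. Thus $y$ acts non-trivially on this space.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|l|l|l|}
\hline
Row & $G_0$ & $j$ & $J$ & Factors of $V$ & $N$\\
\hline
1 & $E_l$ & 5 & $1,3,4$ & $4^{l-4},\ 6^{l-4}$ & $3+s_{l-4}$\\
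2 & $E_6$ & 4 & $1,3;\ 5,6$ & $9^2$ & $q+2$\\
3 & $E_7$ & 6 & $2,4,5$ & $4^4,\ 4^4$ & $1+(q+1)(q+4)$\\
4 & $E_8$ & 6 & $2,4,5;\ 7,8$ & $12^2,\ 12^2$ & $1+(q+1)(q+3)$\\
\hline
5 & $E_l$ & 5 & $1,2,3,4$ & $10^{l-4}$ & $1+s_{l-4}$\\
6 & $E_l$ & 2 & $1,3,4,5,6$ & $20,\ 15^{l-6}$, and $6$ if $l=8$ & $2q+5$\\
  & $E_7,E_8$ & 2 & $1,3,\dots,7$ & $35$, and $21$ if $l=8$ & $3$\\
  & $E_8$ & 2 & $1,3,\dots,8$ & $56$ & $1$\\
7 & $E_7$ & 3 & $2,4,5,6,7$ & $15^2$ & $q+2$\\
8 & $E_l$ & 6 & $2,3,4,5$ & $8^{l-5},\ 8^{l-5}$ & $3+s_{l-5}$\\
  & $E_l$ & 6 & $1,\dots,5$ & $16^{l-5}$ & $1+s_{l-5}$\\
9 & $E_7,E_8$ & 1 & $2,\dots,7$ & $32$, and $32$ if $l=8$ & $3$\\
  & $E_8$ & 1 & $2,\dots,8$ & $64$ & $1$\\
10 & $E_7,E_8$ & 7 & $1,\dots,6$ & $27^{l-6}$ & $q+2$\\
  & $E_8$ & 8 & $1,\dots,7$ & $56$ & $1$\\
\hline
11 & $F_4\mid{^2}E_6$ & 2 & $3,4$ & $6^2\mid 9^2$ & $q+2$\\
12 & $F_4\mid{^2}E_6$ & 3 & $1,2$ & $3^2\mid 3^4$ & $q^2+2$\\
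13 & $F_4\mid{^2}E_6$ & 4 & $2,3$ & $4^2\mid 4^2,\ 4^2$ & $q+3$\\
14 & $F_4\mid{^2}E_6$ & 4 & $1,2,3$ & $8\mid 8,\ 8$ & $1$\\
   & $F_4\mid{^2}E_6$ & 1 & $2,3,4$ & $14\mid 20$ & $1$\\
\hline
15 & $F_4$, $q$ even & 4 & see text & $4,\ 4,\ 6$ & $1$\\
16 & ${^3}D_4$ & 2 & $1$ & $8$ & $1$\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Configurations for Proposition \ref{crit}. In rows 11--14, $q$ is odd for $F_4(q)$. The number of non-zero proper subspaces of $\F_q^n$ is $s_n$.}\label{tab}
\end{table}

Each line of Table~\ref{tab} specifies a maximal parabolic subgroup $P=P_{\Pi\setminus\{j\}}=QM$, with Levi complement $M$, and the subgroup $S=\langle X_{\pm\beta}:\beta\in J\rangle$ of $M$. In row 15, $M$ has type $B_3$, and $S$ is instead a subsystem subgroup $SL_4(q)$ or $SU_4(q)$ of type $D_3$.

Put $V=Q/\Frat(Q)$. Outside row 15, $V$ is the $\F_qM$-module afforded by the roots in which node $j$ has coefficient one \cite{ABS}. In row 15, the short root subgroup of level two consists of commutators, so $V$ has $M$-composition factors among the spin module of dimension $8$ and the natural module of dimension $6$.

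The table gives the composition factors for $S$ after extending scalars from $\F_q$ to $\Fb$. An entry $d^m$ is a module of dimension $d$ and multiplicity $m$, and separate entries are non-isomorphic. All are obtained by restricting natural, exterior power, symmetric square or spin modules. Extending scalars from $\F_p$ instead gives their twists under $\Aut(\F_q)$. Different twists are non-isomorphic by Steinberg's theorem, so the multiplicities are the same.

\begin{prop}\label{crit}
Fix a line of Table~\ref{tab}. Let $R=1$; in rows 3, 4 and 13 we also allow $R=Q_J\cap M$. Suppose that $x$ normalizes $P$, $QR$ and $QRS$, and put $X=QRS\langle x\rangle$. Suppose that $t\le4$ conjugates of $x$ under $S$ generate $X$ modulo $QR$. Then $\alpha(x)\le5$ in each of the following cases.\\
{\rm(i)} $t\le3$ and the row is one of 5--11, 14, 16.\\
{\rm(ii)} Every $X$-composition factor $W$ of $V\otimes_{\F_p}\Fb$ satisfies
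\begin{equation}\label{star}
m(W)+\dim W+h(W)\le4\dim[W,x],
\end{equation}
where $h(W)=\dim H^1(X/QR,W)$.
\end{prop}

Since $S$ has no fixed points on $W$, we have $h(W)\le\dim H^1(S,W)$. If $S$ is quasisimple and $x$ induces a non-trivial automorphism $y$ on $S/Z(S)$, then we may take $t=\alpha(y)$.

\begin{proof}
Call the conjugates $x_1,\dots,x_4$, repeating one if necessary, and put $K=Q\langle x_1,\dots,x_4\rangle$. As $QR$ acts trivially on composition factors, $K$ and $X$ have the same composition factors on $V\otimes\Fb$. We check the hypothesis of Lemma~\ref{cocycle} for $K$.

In case (i), $K/Q$ is generated by three of the $x_i$. Hence $\dim Z(W)\le3\dim[W,x]$, and also $\dim W\le3\dim[W,x]$. Every entry $d^m$ in these rows has $m\le\lceil d/3\rceil$. Therefore $m(W)\le\dim[W,x]$, which suffices.

In case (ii), $\dim Z(W)\le\dim W+\dim H^1(K/Q,W)$. If $R\ne1$, its composition factors for $S$ have dimension $1$, $5$ or $6$, whereas those of $V$ have dimension $4$ or $12$. So $\Hom_K((K\cap QR)/Q,W)=0$, and inflation--restriction gives $\dim H^1(K/Q,W)\le h(W)$.

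By Lemma~\ref{cocycle}, four conjugates of $x$ generate $K$. Suppose that $x_5\in x^G$ and $\langle K,x_5\rangle\ne G$. By Lemma~\ref{radical}, this group normalizes a proper parabolic subgroup $P^*$ sharing a Borel subgroup with $P$. We may take $P^*$ to be a maximal parabolic subgroup. Indeed, $x$ acts trivially on the diagram except possibly in row 2, and there it fixes the nodes outside $J$, while $S\le P^*$. Either $P^*=P$, or $P^*$ is determined by the $K$-invariant maximal parabolic subgroup $(P^*\cap P)/Q$ of $M$.

We claim that there are at most $N$ possibilities for $P^*$. An exceptional factor of $M$ lies in $S$ and contributes nothing. For a classical factor we count invariant subspaces of its natural module, totally singular if there is a form. If $R=1$ then $S\le K$, the module is a direct sum of trivial modules and at most one other irreducible $S$-module, and the count is immediate.

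If $R\ne1$, an invariant totally singular subspace has only trivial composition factors for $S$. In row 13 it therefore lies in a fixed space of dimension at most $2$. In rows 3 and 4, take a $p'$-element of $K$ mapping to an irreducible element of order $(q^4-1)/(q-1)$ in $SL_4(q)$. The subspace lies in the fixed space of this element on the $10$-dimensional module. That fixed space is a non-degenerate $4$-space of plus type, and it has $(q+1)(q+3)$ non-zero totally singular subspaces. Row 3 has a further $q+1$ parabolic subgroups from the factor $A_1$. This proves the claim.

In every row $N<e$. By Lemma~\ref{fpr}, some $x_5$ normalizes none of the groups $P^*$, and then $\langle K,x_5\rangle=G$.
\end{proof}

\begin{lem}\label{field}
In Proposition~\ref{crit}, suppose that $R=1$ and that $x$ acts semilinearly on the factors of $V$, inducing an automorphism of order $r$ on $\F_q$. Then \eqref{star} holds in rows 1, 2, 12, 15 and 16.
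\end{lem}

\begin{proof}
Here $x$ permutes the twists semiregularly. So $W$ is induced from an irreducible $S$-module of some dimension $d$. We have $\dim W=rd$ and $\dim[W,x]=(r-1)d$. By Shapiro's lemma and Lemma~\ref{cohom}(a),(c), $h(W)\le d/2$. Thus \eqref{star} holds whenever $m(W)\le3d/2$, as it is in these rows.
\end{proof}

Regular semisimple elements are handled by an argument from \cite{GS}.

\begin{lem}\label{regular}
Let $S_0$ be $G_0$, or the simple quotient of a group $S$ in rows 5--10 or 14. Let $y\in S_0$ be regular semisimple and let $1\ne z\in\Aut(S_0)$. Then two suitable conjugates of $y$ and one of $z$ generate a group containing $S_0$.
\end{lem}

\begin{proof}
By \cite{GK}, there is an element $s\in S_0$, independent of $z$, such that $S_0\le\langle s,z^g\rangle$ for some $g\in S_0$. For the groups in question the element used there is semisimple; see also \cite{BGK}. By \cite{Gow}, every non-trivial semisimple element of $S_0$ is a product of two conjugates of $y$.
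\end{proof}

\begin{lem}\label{semi}
Let $x\in\Inndiag(G_0)$ be semisimple. Choose $I\subseteq\Pi$ of least size such that, after conjugation, $x\in L_I$.\\
{\rm(a)} The element $x$ is regular on each component of $L_I$, and irreducible on the natural module of each component of type $SL_m$. All components $SL_m(q)$ have the same $m$.\\
{\rm(b)} If $G_0$ is untwisted, $r\mid q-1$, and either $r\ge5$ or $G_0=F_4(q)$, then $I=\emptyset$.\\
{\rm(c)} If $I=\Pi$, or a component of $L_I$ is a group $S$ in rows 5--10 or 14 with $j\notin I$, then $\alpha(x)\le5$.
\end{lem}

\begin{proof}
By minimality, $x$ lies in no proper parabolic subgroup of $L_I$. By the Borel--Tits theorem it centralizes no non-trivial $p$-element of $L_I$. An irreducible element of order $r$ in $PGL_m(q)$ has $m=r$ if $r\mid q-1$, and otherwise $m$ is the order of $q$ modulo $r$. This proves (a).

In (b), $x$ is conjugate in the algebraic group to an element of $T$. Its centralizer is connected, so Lang's theorem applies.

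For (c), the order of a regular element is at least the Coxeter number. Together with (b), this shows that $r$ does not divide the order of the group of outer diagonal automorphisms of the component. So $x$ induces an inner automorphism, and by Lemma~\ref{regular} three conjugates generate the component. If $I\ne\Pi$, apply Proposition~\ref{crit}(i).
\end{proof}

Finally we need some freedom in placing unipotent elements. For a linear form $\lambda$ on $\mathbb{R}\Phi$, let $P_\lambda=Q_\lambda L_\lambda$ be the parabolic subgroup defined by $\lambda\ge0$.

\begin{dfn}
A $p$-element is \emph{active} on $J\subseteq\Pi$ if it is conjugate under $\Inndiag(G_0)$ to an element of $U$ whose factor in $X_\beta$ is non-trivial for every $\beta\in J$.
\end{dfn}

\begin{lem}\label{HC}
{\rm(a)} Let $P$ and $P'$ be parabolic subgroups of $\Inndiag(G_0)$ with a common Levi complement $L$, and let $\mathcal C$ be a union of classes of $L$. If an element has a conjugate in $P$ with image in $\mathcal C$, then it has such a conjugate in $P'$. In particular, being active on $J$ depends only on the orbit of $J$ under the Weyl group.\\
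{\rm(b)} Write $x\in U$ as a product of non-trivial root elements for distinct positive roots, and let $\gamma$ be an extreme one of these roots in the cone that they span. Then $x=x_\gamma u$ with $1\ne x_\gamma\in X_\gamma$ and $u\in Q_\lambda$, where $\lambda$ is generic among the forms vanishing on $\gamma$. Hence $x$ is active on any simple root of the same length as $\gamma$.
\end{lem}

\begin{proof}
For (a), apply Harish-Chandra induction to the characteristic function of $\mathcal C$. The result is non-zero exactly on the elements described, and it does not depend on the parabolic subgroup \cite[Proposition 6.1]{DM}. For (b), choose $\lambda$ to be zero on $\gamma$ and positive on the other roots that occur.
\end{proof}

\section{${^3}D_4(q)$}

Let $S_1\cong SL_3(q)$ be the subgroup generated by the long root subgroups $X_\beta$, $\beta\in\Phi$.

\begin{lem}\label{3D4}
If $x$ normalizes $S_1$ and induces a non-trivial inner-diagonal automorphism on $S_1/Z(S_1)$, then $\alpha(x)\le4$. In particular, ${^3}D_4(q)$ is generated by four long root elements.
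\end{lem}

\begin{proof}
Three conjugates of $x$ generate a group containing $S_1$, by Lemma~\ref{small}(b). By \cite{Kle}, a maximal subgroup of $G$ that contains $S_1$ but not $G_0$ is the normalizer of $S_1$ or of a subgroup $G_2(q)$. Let $\tau$ be the standard graph automorphism. Each subgroup $G_2(q)$ is the centralizer in $G_0$ of an element of the coset $G_0\tau$. Since $|C_{G_0}(S_1)|=q^2+q+1$, at most $q^2+q+1$ elements of this coset centralize $S_1$. So there are at most $q^2+q+2<e$ overgroups to avoid, and Lemma~\ref{fpr} supplies the fourth conjugate.
\end{proof}

If $x$ normalizes $P_{\{1\}}$ and acts non-trivially on $PSL_2(q^3)$, other than as a field involution, then $\alpha(x)\le5$ by row 16 and Proposition~\ref{crit}(i).

\subsection{$x$ an outer automorphism}
Field automorphisms are covered by Lemmas \ref{small}(a) and \ref{field}. If $x$ is a graph automorphism, then by \cite[9.1]{GL} we may take $x=\tau$ or $x=g\tau$, where $g$ has order $3$ in a long root subgroup $SL_2(q)\le S_1$. Row 16 applies to $\tau$, and Lemma~\ref{3D4} applies to $g\tau$.

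\subsection{$x$ semisimple}
Take $I$ as in Lemma~\ref{semi}. The case $I=\Pi$ is done. If $I=\{2\}$, use Lemma~\ref{3D4}. If $I=\{1\}$, use row 16. If $I=\emptyset$, then $x$ acts non-trivially on a short root subgroup, because these generate $G_0$. So row 16 applies to a conjugate of $x$.

\subsection{$x$ unipotent}
If $x$ is active on $\{1\}$, use row 16. Suppose not. Writing $\beta$ and $\gamma$ for the short and long simple roots, we may take
\[ x=x_\gamma(a)\,x_{\beta+\gamma}(b)\,x_{2\beta+\gamma}(c)\,x_{3\beta+\gamma}(d)\,x_{3\beta+2\gamma}(d'). \]
Suppose that $a\ne0$. Conjugation by $x_\beta(t)$ replaces $d$ by a cubic polynomial over $\F_q$ in the three coordinates of $t\in\F_{q^3}$. Its cubic part is $\pm a$ times the norm form, which is anisotropic. The Chevalley--Warning theorem, applied to the homogenized polynomial, gives a zero. After conjugating also by $n_\beta$, we may therefore assume that $a=0$.

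Now $b=0$, since otherwise conjugation by $n_\gamma$ shows that $x$ is active on $\{1\}$. If $c\ne0$, conjugation by $X_\beta$ changes $d$ by an arbitrary trace, so we can make $d=0$. Then Lemma~\ref{HC}(b) shows that $x$ is active on $\{1\}$. Hence $c=0$. Thus $x$ is a long root element, and Lemma~\ref{3D4} applies.

From now on, $G_0\ne{^3}D_4(q)$.

\section{Long Root Elements}\label{sec:root}

Let $x$ be a long root element. These form a single class of $G_0$. Write $G_0=O^{p'}(\overline G_\sigma)$, with $\overline G$ simple of adjoint type and $\sigma$ a Frobenius morphism. Choose a $\sigma$-stable maximal torus whose root system contains a subsystem $\Psi$ of type $D_4$, consisting of long roots, such that $\sigma$ induces a triality on a base of $\Psi$. For $F_4(q)$, $E_6(q)$ and ${^2}E_6(q)$ any such choice will do, and the subgroup ${^3}D_4(q)<F_4(q)$ provides one. For $E_7(q)$ and $E_8(q)$ a choice is made below.

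Let $D\cong{^3}D_4(q)$ be the corresponding subgroup of $G_0$. By Lemma~\ref{3D4}, it is enough to find a long root element that generates $G_0$ together with $D$.

Let long roots have squared length $2$, and let $\theta$ be the highest root of $\Psi$. Call $(\beta,\theta)$ the \emph{level} of a root $\beta$. In this section $Q$ denotes the group of $\sigma$-fixed points of the product of the root subgroups of positive level, and $Z$ is the subgroup of $Q$ belonging to $\theta$. Then $Q/Z=V_0\oplus V_1$, where $V_0=(D\cap Q)/Z$ and $V_1$ comes from the roots of level one outside $\Psi$. Two roots of level one can only add up to $\theta$. So the preimage $Q_1$ of $V_1$ centralizes $D\cap Q$.

Let $A\cong SL_2(q^3)$ be the subgroup of $D$ given by the roots of $\Psi$ orthogonal to $\theta$. A root of level one outside $\Psi$ projects to a weight of one of the three $8$-dimensional modules for $D_4$. The weights of level one in such a module afford a twist of the natural module $Y$ of $A$. Consequently $V_1=Y\otimes_{\F_{q^3}}C$, where $A$ acts trivially on $C$, and $\dim C=1,2,4,8$ in types $F_4$, $E_6$, $E_7$, $E_8$.

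\begin{lem}\label{extract}
Let $C_0\le C$ have dimension at most $2$. There is a long root element $x_5$ such that $H=\langle D,x_5\rangle$ contains the preimage in $Q$ of $V_0\oplus(Y\otimes C_0)$.
\end{lem}

\begin{proof}
Let $z\ne1$ be a root element of $D$ for $-\theta$. Then $\langle Z,z\rangle$ contains a representative $n_\theta$ of the reflection in $\theta$, so $D=\langle D\cap Q,z\rangle$. As $\dim C_0\le\dim Y$, the $\F_pA$-module $Y\otimes C_0$ is generated by a single vector $v$. Choose $u\in Q_1$ mapping to $v$, and put $x_5=z^u$. Since $u$ centralizes $D\cap Q$, we have $D^u\le H$. Thus $[g,u]\in H$ for all $g\in A$. The images of these commutators generate $Y\otimes C_0$, because this module has no trivial quotient.
\end{proof}

If $Q\le H$, then $H\ge\langle Q,Q^{n_\theta}\rangle=G_0$. This finishes the proof for $F_4(q)$, $E_6(q)$ and ${^2}E_6(q)$.

Now let $G_0=E_7(q)$ or $E_8(q)$. Let $\Lambda$ consist of the projections to $\Psi^\perp$ of the roots that lie neither in $\Psi$ nor in $\Psi^\perp$. It is a root system of type $A_3$ or $D_4$ respectively, with vectors of length $1$. Each $\delta\in\Lambda$ is the projection of eight roots, whose components along $\Psi$ are the weights of one $8$-dimensional module. The stabilizer of a base of $\Psi$ in the Weyl group induces on $\Lambda$ its full automorphism group, of type $B_3$ or $F_4$ \cite{How}. We twist a split torus by the following element $w$ of order $3$ in this stabilizer, and choose a union $\Delta\subset\Lambda$ of two $w$-orbits.

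\begin{itemize}
\item For $E_7$ we have $\Lambda=\{\frac12(\pm a_i\pm a_j)\}$, with $a_1,a_2,a_3$ orthogonal roots. Let $w$ permute the $a_i$ cyclically, and let $\Delta=\{\pm\frac12(a_i+a_j):i\ne j\}$.
\item For $E_8$, let $w$ have no non-zero fixed vector on $\Psi^\perp$, and let $\Delta$ consist of two orbits that span $\Psi^\perp$.
\end{itemize}

In both cases $(\delta,w\delta)=\pm\frac12$ for $\delta\in\Delta$. So $\delta$ and $w\delta$ belong to different $8$-dimensional modules, and $w$ does induce a triality on $\Psi$. Moreover, the only subset of $\Lambda$ that contains $\Delta$ and is closed under sums is $\Lambda$ itself. For $E_7$ this is clear. For $E_8$, the relation $\delta+w\delta=-w^2\delta$ shows that the closure of $\Delta$ is a subsystem of rank $4$ containing $A_2$, and $D_4$ has no such proper subsystem.

The roots of level one that project into $\Delta$ afford an $A$-submodule of $V_1$ of dimension $12$ over $\F_q$. It has the form $Y\otimes C_0$ with $\dim C_0=2$. Let $H$ be the group given by Lemma~\ref{extract}.

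Let $\pi$ be the projection onto the $w$-fixed plane in $\mathbb R\Psi$. The non-zero images of roots form the relative root system $G_2$ of $D$. For a short root $\rho$ of $G_2$ and $\delta\in\Lambda$, there is exactly one root $\beta(\rho,\delta)$ that projects to both $\rho$ and $\delta$. For a $w$-stable set $\Gamma\subseteq\Lambda$, let $U_\rho(\Gamma)$ be the group of $\sigma$-fixed points of the product of the root subgroups for the roots in $\Psi\cap\pi^{-1}(\rho)$ and the roots $\beta(\rho,\delta)$, $\delta\in\Gamma$. This group is abelian, and we identify it with an $\F_q$-form of the corresponding sum of root spaces.

By construction $U_\rho(\Delta)\le H$ when $\rho$ has level one. The Weyl group of $D$ is transitive on the short roots and fixes $\Lambda$ pointwise. So $U_\rho(\Delta)\le H$ for all short $\rho$.

Suppose that $U_\rho(\Gamma)\le H$ for all short $\rho$, and take short roots $\rho,\rho'$ at an angle of $120^\circ$. Modulo long root subgroups of $D$, the commutator map
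\[ U_\rho(\Gamma)\times U_{\rho'}(\Gamma)\longrightarrow U_{\rho+\rho'}(\Lambda) \]
is the Lie bracket, which is $\F_q$-bilinear. Hence $H$ contains the $\F_q$-form of the span of all brackets of the root vectors involved.

Let $\delta,\delta'\in\Gamma$ with $\delta+\delta'\in\Lambda$. The components of $\beta(\rho,\delta)$ and $\beta(\rho',\delta')$ in $\mathbb R\Psi\cap\ker\pi$ have squared length $\frac13$. Therefore
\[ \bigl(\beta(\rho,\delta),\beta(\rho',\delta')\bigr)\le-\tfrac13+\tfrac13-\tfrac12<0. \]
So the two roots add up to $\beta(\rho+\rho',\delta+\delta')$, and the structure constant is $\pm1$. Thus $\Gamma$ may be replaced by $\Gamma\cup((\Gamma+\Gamma)\cap\Lambda)$. Starting from $\Delta$, we eventually reach $\Lambda$. It follows that $Q\le H$, and so $H=G_0$.

\section{Outer Automorphisms}

Suppose that $x\notin\Inndiag(G_0)$. By \cite[4.9.1]{GLS}, a field or graph-field automorphism may be taken to be standard. By \cite[4.5.1, 4.9.2]{GLS}, a graph automorphism may be taken to normalize the standard Borel subgroup.

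\subsection{Field automorphisms}
Use row 1 for $E_l(q)$, row 12 for ${^2}E_6(q)$ and for $F_4(q)$ with $q$ odd, and row 15 with $S=SL_4(q)$ for $F_4(q)$ with $q$ even. Lemma~\ref{small} gives $t\le4$, and Lemma~\ref{field} gives \eqref{star}.

\subsection{Graph and graph-field automorphisms of $E_6(q)$}
Use row 2. The involution $x$ interchanges the two factors of $S$. Let $a,b$ generate the first factor, and take the conjugates of $x$ by $1$, $a$, $b$ and $ab$. Their products $x^{-1}x^g=(g^{-1})^xg$ generate a subdirect product of two copies of $PSL_3(q)$. It is not diagonal, since otherwise an automorphism would invert $a$, $b$ and $ab$, forcing $a$ and $b$ to commute. So $t\le4$.

For a graph-field automorphism, Lemma~\ref{field} applies. A graph automorphism interchanges the two tensor factors of the $9$-dimensional module $W$, so $\dim[W,x]\ge3$. As $m(W)\le2$ and $h(W)=0$, \eqref{star} holds.

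\subsection{Graph automorphisms of ${^2}E_6(q)$}
Use row 11. Here $x$ induces a field involution on $S=SL_3(q^2)$, so $t\le4$. Again $x$ interchanges the tensor factors of $W$, and $\dim[W,x]\ge3$. By Lemma~\ref{cohom}(d), the left side of \eqref{star} is at most $2+9+1=12$.

\subsection{Graph-field automorphisms of $F_4(2^a)$}
Here $a$ is odd and $C_{G_0}(x)={^2}F_4(q)$. The group ${^2}F_4(q)$ has a maximal torus of order $q^2-\sqrt{2q^3}+q-\sqrt{2q}+1$. It is the fixed subgroup of $x$ on a torus of $G_0$ of the larger odd order $q^4-q^2+1$. So $x$ inverts a non-trivial element $y$ of the latter torus. No proper parabolic subgroup has order divisible by $|y|$, so $y$ is regular. Since $y\in\langle x,x^y\rangle$, Lemma~\ref{regular} gives $\alpha(x)\le2+2+1$.

\section{Unipotent Elements}

Throughout this section $r=p$, the element $x$ is not a long root element, and $G_0\ne F_4(2^a)$.

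\begin{lem}\label{active}
{\rm(a)} If $G_0=E_l(q)$, then $x$ is active on every pair of non-adjacent nodes.\\
{\rm(b)} If $\Phi=F_4$, then $x$ is active on $\{3\}$ or on $\{1,2\}$, or else $x$ is conjugate to an element of $P_{\{2,3\}}$ whose image in $L_{\{2,3\}}$ is a product of two non-trivial long root elements for orthogonal roots.
\end{lem}

\begin{proof}
Write $x=x_\gamma u$ with $u\in Q_\lambda$, as in Lemma~\ref{HC}(b). If $\gamma$ is short, we are done. So let $\gamma$ be long. Among the $Q_\lambda$-conjugates of $x$, choose one for which the least value $c$ of $\lambda$ on the roots occurring in $u$ is as large as possible. Note that $u\ne1$.

As $\lambda$ is generic, the roots with value $c$ form a single $\gamma$-string, $\{\beta\}$ or $\{\beta,\beta+\gamma\}$. The root $\beta$ occurs in $u$. Otherwise conjugation by $X_\beta$ would remove the factor in $X_{\beta+\gamma}$ and increase $c$.

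Use a bar for projection onto $\gamma^\perp$. For every root $\eta$,
\[ (\bar\eta,\bar\beta)\le(\bar\beta,\bar\beta)\quad\text{unless}\quad\bar\eta=2\bar\beta. \]
In type $E_l$ this holds because non-zero projections have squared length $2$ or $\frac32$, and the inner product of a long one with a short one is at most $1$. In type $F_4$ it can be read off from the projections, which are $\pm e_i$, $\pm2e_i$, $\pm e_i\pm e_j$ and $\pm e_1\pm e_2\pm e_3$ for a suitable orthogonal basis. Consequently the form
\[ \mu(\eta)=\lambda(\eta)-c\,(\bar\eta,\bar\beta)/(\bar\beta,\bar\beta) \]
vanishes on $\beta$ and $\gamma$, and is positive on all roots of $u$ outside their span. Perturb $\mu$ so that it vanishes on no root outside that span. Then $x\in P_\mu$, and $L_\mu$ has semisimple rank $2$.

Either $\{\beta,\gamma\}$ is a base for $L_\mu$, and $x$ is active on the corresponding pair of nodes; or $\beta$ and $\gamma$ are orthogonal long roots of a system $B_2$, and the image of $x$ in $L_\mu$ is $x_\gamma x_\beta$. With Lemma~\ref{HC}(a), this proves (b).

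In type $E_l$, all orthogonal pairs of roots are conjugate. So it remains to treat the case where $x$ is active on $\{1,3\}$. Then its image $y$ in the Levi factor $SL_4(q)$ on $\{1,3,4\}$ has $(y-1)^2\ne0$, and so has Jordan type $(3,1)$ or $(4)$. Either type is represented by an upper unitriangular matrix with non-zero entries in positions $(1,2)$ and $(3,4)$. Thus $x$ is active on $\{1,4\}$.
\end{proof}

The next lemma is stated so that it also serves for semisimple elements. For $l=6,7,8$, let $\{a,b\}$ be $\{1,6\}$, $\{2,5\}$, $\{2,7\}$ respectively. Put $I_6=\{1,2,3,5,6\}$ and $I_7=I_8=\{1,2,5,7\}$.

\begin{lem}\label{two}
Let $G_0=E_l(q)$. Suppose that $x$ is a unipotent element active on $\{a,b\}$, or a semisimple element of $L_{I_l}$ acting non-trivially on the two components that contain $a$ and $b$. Then $\alpha(x)\le5$.
\end{lem}

\begin{proof}
Use row $l-4$. Take $R=Q_J\cap M$ if $x$ is unipotent and $l\ge7$, and $R=1$ otherwise.

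Let $l=7$. On the natural module for $S=SL_4(q)$, the element $x$ fixes a $2$-space and is non-scalar both on it and on the quotient. So $\dim[W,x]\ge2$. We have $t\le4$, $h(W)=0$ and $m(W)\le4$, so \eqref{star} holds.

Let $l=6$ or $8$. Now $x$ acts non-trivially on both factors of $S$. For $l=8$ the factors are non-isomorphic, and Lemma~\ref{small} gives $t\le4$. For $l=6$, take generating triples of conjugates $(y_1,y_2,y_3)$ and $(z_1,z_2,z_3)$ in the two factors, with $z_1\ne z_2$. The tuples $(y_1,y_2,y_3,y_1)$ and $(z_1,z_2,z_3,z_2)$ do not correspond under any isomorphism, so again $t\le4$.

Each $W$ is a tensor product $W_1\otimes W_2$, with $\dim W_1=d\in\{3,4\}$ and $\dim W_2=3$. Since $x$ is non-scalar on $W_2$, an $x$-invariant flag of $W_1$ shows that $\dim[W,x]\ge d$. As $h(W)=0$ and $m(W)\le2$, \eqref{star} follows from $2+3d\le4d$.
\end{proof}

Lemmas \ref{active} and \ref{two} settle the groups $E_l(q)$. Let $\Phi=F_4$, and consider the three cases of Lemma~\ref{active}(b).

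If $x$ is active on $\{3\}$, use row 11 and Proposition~\ref{crit}(i). If $x$ is active on $\{1,2\}$, use row 12. Here $\dim[W,x]=2$, $h(W)\le1$ and $m(W)\le4$, so \eqref{star} holds. In the last case use row 13, with $R=Q_J\cap M$. The image of $x$ in $Sp_4(q)$ or $SU_4(q)$ has Jordan type $(2,2)$. So $t\le4$ and $\dim[W,x]=2$, while $h(W)\le2$ and $m(W)\le2$. Again \eqref{star} holds.

\section{$E_l(q)$}

It remains to treat semisimple $x$. Take $I\ne\Pi$ as in Lemma~\ref{semi}. We are free to replace $I$ by a conjugate under the Weyl group.

Suppose first that $I$ has a component of type $D$ or $E$. The possible types of $I$ are $D_4$ or $D_5$, perhaps together with $A_1$ or $A_2$; $D_6$; $D_7$; $E_6$, perhaps together with $A_1$; and $E_7$. In each case Lemma~\ref{semi}(c) applies, with one of rows 8--10.

Otherwise $I$ has type $nA_m$, by Lemma~\ref{semi}(a). If $m\ge4$, then $n=1$ and Lemma~\ref{semi}(c) applies with one of rows 5--7. Row 7 is needed only for the second class of subsystems $A_5$ in $E_7$. Three cases are left.

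\begin{itemize}
\item \emph{$I$ has type $A_1$, $A_2$ or $A_3$, or $l\ge7$ and $I$ has type $2A_2$ or $2A_3$.} We may assume that $I\subseteq\{1,3,4\}\cup\{6,\dots,l\}$, with exactly one component in $\{1,3,4\}$. Use row 1. On the natural module for $SL_4(q)$, the element $x$ has at least three distinct eigenvalues. Hence each eigenvalue has multiplicity at most $2$, both on that module and on its exterior square. For $\dim W=4$, the left side of \eqref{star} is at most $4+4+0$ and the right side is at least $8$. For $\dim W=6$, the left side is at most $4+6+3$ and the right side is at least $16$.

\item \emph{$I$ has type $nA_1$ with $n\ge2$, or $l=6$ and $I$ has type $2A_2$.} Then we may assume that $\{a,b\}\subseteq I\subseteq I_l$. The two classes $3A_1$ in $E_7$ are represented by $\{1,2,5\}$ and $\{2,5,7\}$. Lemma~\ref{two} applies.

\item \emph{$I=\emptyset$.} Choose a root $\beta$ with $\beta(x)\ne1$. In a subsystem $D_4$ containing $\beta$, choose orthogonal roots $\beta_1,\beta_2,\beta_3$ with $(\beta_i,\beta)=1$. The roots $\beta-\beta_i$ are also mutually orthogonal. For each $i$, one of $\beta_i$ and $\beta-\beta_i$ is non-trivial on $x$. So two orthogonal roots are non-trivial on $x$. After conjugation they are the simple roots $a$ and $b$, and Lemma~\ref{two} applies.
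\end{itemize}

\section{${^2}E_6(q)$, and $F_4(q)$ with $q$ odd}

Again only semisimple elements remain. If $|I|=4$, or $I$ is $\{1,2,3\}$ or $\{2,3,4\}$, use Lemma~\ref{semi}(c). Up to conjugacy, the other possibilities are as follows.

\begin{itemize}
\item \emph{$I$ is $\emptyset$, $\{3\}$, $\{1,3\}$, $\{3,4\}$ or $\{1,3,4\}$.} The short root subgroups generate $G_0$. So even when $I=\emptyset$, we may assume that $x$ acts non-trivially on the group $S$ of row 11. Apply Lemma~\ref{small}(b) and Proposition~\ref{crit}(i).

\item \emph{$I$ is $\{1\}$, $\{1,2\}$ or $\{1,2,4\}$.} Use row 12. The element $x$ has three distinct eigenvalues on the natural module for $SL_3(q)$, so $\dim[W,x]\ge2$. As $h(W)\le1$ and $m(W)\le4$, \eqref{star} holds.

\item \emph{$I=\{2,3\}$.} Use row 13. Since $x$ is regular on $S$, we have $r\ge5$, and $x$ has four distinct eigenvalues on $W$. Thus $t\le4$ and $\dim[W,x]\ge3$, and \eqref{star} holds.
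\end{itemize}

\section{$F_4(2^a)$}

Here $x\in G_0$. The graph automorphism reverses the Dynkin diagram, so Section~\ref{sec:root} covers short root elements as well as long ones. For the other elements we use row 15. In the usual coordinates, $M$ has the roots $\pm\varepsilon_i$ and $\pm\varepsilon_i\pm\varepsilon_k$ with $i,k\ge2$. The $8$-dimensional factor of $V$ is afforded by the roots $\frac12(\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4)$, and the $6$-dimensional one by the roots $\varepsilon_1\pm\varepsilon_i$.

We have $m(W)=1$. By Lemma~\ref{cohom}, $h(W)\le2$ if $\dim W=4$, and $h(W)\le1$ if $\dim W=6$. So \eqref{star} holds provided that $\dim[W,x]\ge2$ for every $W$. In each case below, Lemma~\ref{small}(c) gives $t\le4$.

\subsection{$x$ an involution}
There are four classes of involutions, and they all meet the Levi factor $Sp_6(q)$ of type $C_3$ \cite{Shi}. Apart from root elements, they are thus represented by products of two or three long root elements for mutually orthogonal roots. The Weyl group is transitive on such pairs and triples of roots, up to signs. So we may take
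\[ x=x_{\varepsilon_2+\varepsilon_3}x_{\varepsilon_2-\varepsilon_3}\quad\text{or}\quad x=x_{\varepsilon_2+\varepsilon_3}x_{\varepsilon_2-\varepsilon_3}x_{\varepsilon_1+\varepsilon_4}. \]
In both cases $x\in P$, and its image in $M$ is an element of Jordan type $(2,2)$ in $S=SL_4(q)$. Hence $\dim[W,x]=2$ for every $W$.

\subsection{$x$ semisimple}
By Lemma~\ref{semi}, $I$ does not have type $A_1A_2$, and we may assume that $I\ne\Pi$. Applying the graph automorphism if necessary, we may then assume that $x\in M$.

Suppose that $r\nmid q-1$. Then the character $\varepsilon_1$ of $M$ is trivial on $x$. If instead $r\mid q-1$, then $x\in T$ by Lemma~\ref{semi}(b). In that case either no short root is trivial on $x$, or after conjugation $\varepsilon_1(x)=1$.

If $\varepsilon_1(x)=1$, then $x$ lies in a maximal torus of the group $B_3(q)$. The long roots relative to this torus generate a subgroup $S=SL_4(q)$ or $SU_4(q)$ containing $x$. A non-trivial semisimple element of odd order in $S$ has at least two eigenvalues different from $1$ on each $W$, since its determinant is $1$.

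Finally, suppose that $x\in T$ and that no short root is trivial on $x$. Take $S=SL_4(q)$, normalized by $T$. Then $x$ has no fixed vector on the $4$-dimensional factors. As $r$ is odd and $\varepsilon_i(x)\ne1$, at most one of the two roots $\varepsilon_k\pm\varepsilon_i$ is trivial on $x$, for any $k\ne i$. So $x$ acts non-trivially on $S$, and $\dim[W,x]\ge3$ on the $6$-dimensional factor.

Proposition~\ref{crit}(ii) applies in every case. Theorem A*, and with it Theorem A, is now proved.

\end{document}
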